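\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pa}{\mathbf{P}}
\newcommand{\est}{\tilde{\delta}}
\newcommand{\Ex}{\mathbb{E}}

\title{Approximate shortest paths avoiding a failed vertex:\\
short proofs by moving the endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph on $n$ vertices. We study small data
structures that give an approximate answer to the following query.

\centerline{\em how far is $v$ from $u$ once vertex $x$ is removed?}

\noindent
Khanna and Baswana (STACS 2010) obtained a single source structure of stretch
$1+\epsilon$ and an all-pairs structure of stretch $(2k-1)(1+\epsilon)$, each
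nearly as small as its counterpart without failures. We give short,
self-contained proofs of both theorems. Each query endpoint is moved to a nearby
landmark, and landmarks are sparse enough to keep exact information about the
failures around them. The all-pairs proof no longer needs the single source
theorem, and its size bound drops from $O(kn^{1+1/k}\epsilon^{-4}\log^3 n)$ to
$O(kn^{1+1/k}\epsilon^{-1}\log^3 n)$ or less.
\end{abstract}

\section{Introduction}

A data structure for shortest paths is of limited use if it must be rebuilt
whenever a node of the network goes down. The most basic requirement of this
kind is to tolerate one failed vertex, whose name is supplied with the query.

For exact distances, Demetrescu et al.\ \cite{DTCR} met this requirement with
$O(n^2\log n)$ space and constant query time, and Bernstein and Karger
\cite{BK08,BK09} reduced the preprocessing time. Quadratic space can be
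necessary even for a fixed source \cite{DTCR}, so smaller structures must
approximate. An answer has \emph{stretch} $\alpha$ if it lies between the true
distance and $\alpha$ times that distance. Without failures, the oracle of
Thorup and Zwick \cite{TZ} has stretch $2k-1$, size $O(kn^{1+1/k})$ and query
time $O(k)$.

Khanna and Baswana \cite{KB} showed that one failure costs little in undirected
unweighted graphs. Their single source structure has stretch $1+\epsilon$ and
size $O(n\epsilon^{-3}\log n)$, improved to $O(n\log n+n\epsilon^{-3})$ in the
journal version \cite{BK13}. It reports a distance in constant time and a path
in time proportional to its length. Their all-pairs distance oracle has stretch
$(2k-1)(1+\epsilon)$, size $O(kn^{1+1/k}\epsilon^{-4}\log^3 n)$ and query time
$O(k)$.

The later work known to us treats more general settings, with different
guarantees. There are single source oracles for weighted graphs, under an edge
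failure \cite{BGLP} or a vertex failure \cite{BCHR,HKIM}, whose query time is
not constant. There are all-pairs oracles for several vertex failures, with
superquadratic size \cite{DGR} or stretch $O(k^6)$ \cite{Long}. Here we return
to the two original theorems and simplify their proofs.

\subsection{New Results}

\noindent{\bf Single source paths avoiding a failed vertex.}\\
Theorem~\ref{thm:single} proves the single source theorem of \cite{KB}, path
reporting included, with the better size $O(n\log n+n\epsilon^{-3})$ of
\cite{BK13}. The proof in \cite{KB} recurses on auxiliary weighted graphs and
links its special vertices to one another according to two types of detour. We
use one table in place of the recursion and one pigeonhole argument in place of
the detour analysis.

\medskip
\noindent{\bf All-pairs distances avoiding a failed vertex.}\\
Theorem~\ref{thm:all} proves the all-pairs theorem of \cite{KB} with size
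$O(\min\{k,\log n\}^3\,n^{1+1/k}\epsilon^{-1}\log n)$. The proof in \cite{KB}
bounds the union of $\epsilon$-truncated clusters over all failures, builds a
single source structure in each union, adds a structure for approximately
nearest sampled vertices, and adapts the Thorup--Zwick query to approximate
inputs. We need none of these steps. All the failures within distance $R$ of a
vertex together change its Thorup--Zwick data by only $O(R)$ times the expected
size of that data. So $O(n/R)$ landmarks can afford to record all such changes,
and the ordinary query can be run between two landmarks in the damaged graph.
Section~\ref{sec:all} depends only on Section~\ref{sec:prelim}.

\medskip
\noindent{\bf Borrowed ideas.}\\
The partition of the tree and the stretch 3 route in Section~\ref{sec:three}
come from \cite{KB}, as does the use of a nearby ancestor as a proxy. The count
in Lemma~\ref{lem:light} is the heavy child argument of \cite{ST}. Sparse
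centers that record nearby failures exactly are due to Bernstein and Karger
\cite{BK08}. Replacing a vertex by a landmark, at a resolution set by the
distance to the failures, appears in \cite{ACGP}, and pivots near the query
endpoints are used in \cite{BCC}. Lemma~\ref{lem:few} combines two known
devices: a replacement path either touches a short segment near the failure or
skips it \cite{Ber,CCFK}, and one highest detour per length class suffices
\cite{KB,BCHR,DG}. Lemma~\ref{lem:tz} is from \cite{TZ}. Our contribution is
Lemma~\ref{lem:patch} and the way these pieces are put together. The only result
we use without proof is static hashing.

As in the two theorems of \cite{KB}, the bounds concern size, stretch and query
time, and the all-pairs oracle reports distances. Our preprocessing takes
expected polynomial time, which we do not optimize.

\section{Preliminaries}\label{sec:prelim}

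Throughout, $G=(V,E)$ is undirected and unweighted, $n=|V|\ge2$, and
$0<\epsilon\le1$. We assume that $G$ is connected, since components can be
treated separately. The failed vertex differs from the endpoints of the query.
We use the following notation.
\begin{itemize}
\item $\delta(u,v)$, $\Pa(u,v)$: the distance and a fixed shortest path from $u$
to $v$ in $G$.
\item $\delta(u,v,x)$: the distance in $G\setminus x$. It is $\infty$ if there
is no path or if $v=x$.
\item $T$: a BFS tree of $G$ with root $r$. The root is the source in
Sections~\ref{sec:three} and~\ref{sec:eps}, and is arbitrary in
Section~\ref{sec:all}.
\item $T(v)$: the set of descendants of $v$. A vertex is its own ancestor and
descendant.
\item $\ell(v)=\delta(r,v)$: the level of $v$.
\item A \emph{scale} is one of the numbers $1,2,4,\dots$ that is at most $n$.
\end{itemize}
The tree path between a vertex and an ancestor is a shortest path, of length
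equal to their difference in level. Preorder intervals decide ancestry in $O(1)$
time. A reported path may repeat vertices; its loops can be erased in linear
time.

Size is measured in words of $O(\log n)$ bits. Every table is a static
dictionary: $N$ entries of $O(1)$ words can be stored in $O(N)$ words with
worst-case lookup time $O(1)$ \cite{FKS}. Our random choices affect only the
size. We bound its expectation, and repeat the construction until the size is at
most twice that bound. The answers are always correct.

\begin{lemma}[Landmarks]\label{lem:land}
There are random sets $M_\rho\subseteq V$, one for each scale $\rho$, with the
following properties.
\begin{enumerate}
\item[(i)] Each $v\ne r$ lies in $M_\rho$ with probability $1/\rho$. Hence
$\Ex|M_\rho|\le 2n/\rho$.
\item[(ii)] Using $O(n\log n)$ space, for any $v\in V$ and $0\le t\le (n-1)/2$
we can find in $O(1)$ time a scale $\rho>t$ and an ancestor $w\in M_\rho$ of $v$
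with $\delta(v,w)\le\rho-1\le 2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a uniformly random residue modulo $\rho$. Let $M_\rho$ consist of $r$ and
the vertices whose level has this residue. Every vertex has an ancestor in
$M_\rho$ within $\rho-1$ steps, and we store one for each vertex and scale.
Given $t$, take the least scale $\rho>t$. It equals $1$ or is at most $2t$, and
it can be tabulated as a function of $\lfloor t\rfloor$.
\end{proof}

We call $(w,\rho)$ in (ii) the \emph{landmark of $v$ for $t$}.

\section{Single source paths of stretch 3 avoiding a failed vertex}
\label{sec:three}

Let $x\neq r$ be the failed vertex, and let $h=h(x)$ be a child of $x$ with the
largest subtree. Split the surviving vertices into
\[
U_x=V\setminus T(x),\qquad D_x=T(h),\qquad O_x=T(x)\setminus(D_x\cup\{x\}).
\]
If $x$ is a leaf, the last two sets are empty. The tree paths from $r$ to $U_x$
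survive the failure. We can therefore fix a BFS tree $T^x$ from $r$ in
$G\setminus x$ in which the vertices of $U_x$ keep their parents from $T$. Write
$\Pa(r,v,x)$ for the path from $r$ to $v$ in $T^x$.

\subsection{Vertices outside the largest subtree}

For every $x$ and every $v\in O_x$, store $\delta(r,v,x)$ and, if it is finite,
the parent of $v$ in $T^x$.

\begin{lemma}\label{lem:light}
This table has size $O(n\log n)$. With it, any method that reports distances and
paths of stretch $\alpha\ge1$ to the vertices of $D_x$ extends to all vertices,
at an extra cost of $O(1)$ per query and per reported edge.
\end{lemma}

\begin{proof}
If $v\in O_x$, the child of $x$ above $v$ has a subtree of size at most
$|T(x)|/2$. So each $v$ lies in $O_x$ for at most $\log_2 n$ vertices $x$.

For $v\in U_x\cup O_x$ we know the exact distance and the parent in $T^x$. To
report a path, follow these parents from $v$ until reaching $r$ or a vertex
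$u\in D_x$. In the second case, prepend the given approximate path to $u$. The
total length is at most
$\alpha\,\delta(r,u,x)+\bigl(\delta(r,v,x)-\delta(r,u,x)\bigr)
\le\alpha\,\delta(r,v,x)$.
\end{proof}

\subsection{Vertices inside the largest subtree}

For every non-leaf $x$, store $h$ and $\delta(r,h,x)$. The set $D_x$ is
connected in $G\setminus x$, so if this distance is infinite, the answer for all
of $D_x$ is $\infty$. Assume from now on that it is finite, and store also the
first edge $(y,z)$ of $\Pa(r,h,x)$ with $z\in D_x$.

The \emph{default route} to $v\in D_x$ follows $\Pa(r,y,x)$, crosses to $z$,
climbs in $T$ to $h$, and descends in $T$ to $v$. It avoids $x$. It can be listed
in time proportional to its length, because $\Pa(r,y,x)$ lies in $U_x\cup O_x$,
where parents are known. The climb is a shortest path from $z$ to $h$, so the
length of the route is
\begin{equation}\label{eq:lambda}
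\lambda(v,x)=\delta(r,h,x)+\ell(v)-\ell(h).
\end{equation}

\begin{lemma}\label{lem:default}
Let $v\in D_x$. If $\Pa(r,v,x)$ contains a vertex $b$ of the tree path from $h$
to $v$, then
\[
\lambda(v,x)\le\delta(r,v,x)+2\bigl(\ell(b)-\ell(h)\bigr).
\]
In particular, taking $b=v$ gives $\lambda(v,x)\le3\,\delta(r,v,x)$.
\end{lemma}

\begin{proof}
Climbing from $b$ to $h$ shows that
$\delta(r,h,x)\le\delta(r,b,x)+\ell(b)-\ell(h)$. Since $b$ lies on
$\Pa(r,v,x)$, we have $\delta(r,b,x)\le\delta(r,v,x)-(\ell(v)-\ell(b))$.
Substitute both into \eqref{eq:lambda}. For the last claim, use
$\ell(v)\le\delta(r,v,x)$.
\end{proof}

Together, the two lemmas give stretch 3 in space $O(n\log n)$.

\section{Single source paths of stretch $1+\epsilon$ avoiding a failed vertex}
\label{sec:eps}

We keep the structure of Section~\ref{sec:three} and add explicit paths to the
landmarks, for those failures where the default route is too long. Put
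$K=\lceil24/\epsilon\rceil$.

\subsection{The data structure for a landmark}

\begin{definition}
Let $w\in M_\rho$. A vertex $x\ne r$ with $w\in D_x$ is \emph{hard} for
$(w,\rho)$ if
\[
\delta(r,w,x)+2(\rho-1)<\lambda(w,x)<K\rho .
\]
\end{definition}

\begin{lemma}\label{lem:few}
Hard vertices for $(w,\rho)$ exist only if $\rho<\ell(w)<K\rho$. In
$O(K^2\ell(w))$ words we can store, for every hard $x$, a pointer to a path from
$r$ to $w$ that avoids $x$ and has length at most $\delta(r,w,x)+\rho-1$.
\end{lemma}

\begin{proof}
Let $x$ be hard. By Lemma~\ref{lem:default}, every vertex $b$ shared by
$\Pa(r,w,x)$ and the tree path from $h$ to $w$ has $\ell(b)\ge\ell(h)+\rho$.
Taking $b=w$ gives $\ell(w)>\rho$, and $\ell(w)\le\delta(r,w,x)<K\rho$. It also
follows that
\begin{equation}\label{eq:skip}
\text{$\Pa(r,w,x)$ avoids every ancestor of $w$ with level in
$[\ell(x),\,\ell(x)+\rho]$.}
\end{equation}
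Group the hard vertices by the pair
\[
\bigl(\lfloor\ell(x)/\rho\rfloor,\ \lfloor\delta(r,w,x)/\rho\rfloor\bigr).
\]
For each group store one path, $\Pa(r,w,x^*)$, together with its length, where
$x^*$ is the member of smallest level. Any member $x$ of the group is an ancestor
of $w$ fewer than $\rho$ levels below $x^*$. By \eqref{eq:skip} the stored path
avoids $x$. Its length exceeds $\delta(r,w,x)$ by at most $\rho-1$.

There are at most $K\lceil\ell(w)/\rho\rceil\le 2K\ell(w)/\rho$ groups, each
stored path has at most $K\rho$ vertices, and there are at most $\ell(w)$
pointers.
\end{proof}

We store this for every scale $\rho$ and every $w\in M_\rho$ that has a hard
vertex. By Lemma~\ref{lem:land}(i), the expected total size is of order
\begin{equation}\label{eq:size}
\sum_{w\ne r}K^2\ell(w)\sum_{\rho>\ell(w)/K}\frac1\rho
\ \le\ \sum_{w\ne r}K^2\ell(w)\cdot\frac{2K}{\ell(w)}\ \le\ 2K^3n .
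\end{equation}

\subsection{Answering a query}

By Lemma~\ref{lem:light} we may assume $v\in D_x$. Let $(w,\rho)$ be the landmark
of $v$ for $t=\lambda(v,x)/K$, which is admissible because
$\lambda(v,x)\le3(n-1)$. If $x$ is hard for $(w,\rho)$, report the stored path
followed by the tree path from $w$ to $v$. Otherwise report the default route to
$v$. In both cases the reported path avoids $x$ and its length is known in $O(1)$
time.

\begin{lemma}\label{lem:error}
The reported path has length at most $\delta(r,v,x)+4(\rho-1)$.
\end{lemma}

\begin{proof}
Let $g=\ell(v)-\ell(w)\le\rho-1$. If $w\notin D_x$, then $w$ lies above $h$, so
$\ell(v)-\ell(h)<g$. Lemma~\ref{lem:default} with $b=v$ then bounds the error of
the default route by $2g$.

If $w\in D_x$, then $\lambda(w,x)=\lambda(v,x)-g<K\rho$. So either $x$ is hard,
or the default route to $w$ has length at most $\delta(r,w,x)+2(\rho-1)$. Either
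way, we report a path to $w$ of length at most $\delta(r,w,x)+2(\rho-1)$,
followed by $g$ tree edges. Finally, $\delta(r,w,x)\le\delta(r,v,x)+g$.
\end{proof}

Lemmas~\ref{lem:land} and~\ref{lem:default} give
\[
4(\rho-1)\le 8\lambda(v,x)/K\le24\,\delta(r,v,x)/K\le\epsilon\,\delta(r,v,x).
\]
Adding \eqref{eq:size} to the $O(n\log n)$ words of Lemmas~\ref{lem:land}
and~\ref{lem:light}, we have proved the following.

\begin{theorem}\label{thm:single}
For every undirected unweighted graph, source $r$ and $0<\epsilon\le1$, there is
a data structure of size $O(n\log n+n\epsilon^{-3})$ with the following property.
Given $v$ and a failed vertex $x$, it estimates $\delta(r,v,x)$ with stretch
$1+\epsilon$ in $O(1)$ time. If this distance is finite, it also reports a path
from $r$ to $v$ in $G\setminus x$ of stretch $1+\epsilon$, in time proportional
to the length of the path.
\end{theorem}

\begin{remark}
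If only distances are wanted, Lemma~\ref{lem:land} alone suffices. Take
$K=\lceil4/\epsilon\rceil$ and let each $w\in M_\rho$ store $\delta(r,w,x)$ for
its $K\rho$ nearest proper ancestors $x$. This takes $O(n\epsilon^{-1}\log n)$
expected space. Only a failure $x$ that is an ancestor of $v$ matters. Suppose it
is $j$ levels above $v$, and let $(w,\rho)$ be the landmark of $v$ for $j/K$.
Then $w$ lies strictly below $x$ and stores $\delta(r,w,x)$. The answer
$\delta(r,w,x)+\delta(w,v)$ exceeds $\delta(r,v,x)$ by at most
$4j/K\le\epsilon\,\delta(r,v,x)$.
\end{remark}

\section{All-pairs distances of stretch $(2k-1)(1+\epsilon)$ avoiding a failed
vertex}\label{sec:all}

We first recall the oracle of Thorup and Zwick \cite{TZ}, in a form that allows
disconnected graphs. Let $q=n^{1/k}$, $A_0=V$ and $A_k=\emptyset$. For
$0\le i<k-1$, each vertex of $A_i$ tosses an independent coin and joins $A_{i+1}$
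with probability $1/q$.

For a vertex $u$ and $0\le i<k$, list the vertices of $A_i$ reachable from $u$ by
increasing distance, breaking ties by a fixed numbering of $V$. The \emph{pivot}
$p_i(u)$ is the first entry, if there is one. The \emph{bunch} $B_i(u)$ is the
prefix ending with the first entry in $A_{i+1}$, which is $p_{i+1}(u)$. If no
entry is in $A_{i+1}$, the bunch is the whole list. We have $\Ex|B_i(u)|\le q$:
for $i<k-1$ the list is cut at the first successful coin, and $\Ex|A_{k-1}|=q$.

The oracle stores all pivots and bunches, with their distances. Its estimate
$\est(u,v)$ is the minimum of $\delta(u,w)+\delta(v,w)$ over all $i<k$ and all
$w\in\{p_i(u),p_i(v)\}\cap B_i(u)\cap B_i(v)$, or $\infty$ if there is no such
$w$. Computing it takes $O(k)$ lookups. Put $\sigma=2k-1$.

\begin{lemma}[\cite{TZ}]\label{lem:tz}
In any undirected graph, and for any outcome of the coins,
$\delta(u,v)\le\est(u,v)\le\sigma\,\delta(u,v)$.
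\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. Let $d=\delta(u,v)<\infty$. Suppose
that $p_i(u)$ and $p_i(v)$ exist and are within distance $id$ of $u$ and $v$
respectively, as they are for $i=0$. Then $p_i(u)$ is within $(i+1)d$ of $v$. If
it lies in $B_i(v)$, the estimate is at most $(2i+1)d$. If not, $p_{i+1}(v)$
exists and precedes it in the list of $v$, so it too is within $(i+1)d$ of $v$.
The same holds with $u$ and $v$ exchanged. Thus either the estimate is at most
$(2i+1)d$, or the supposition holds for $i+1$. It cannot hold for $k$, since
$A_k=\emptyset$.
\end{proof}

We write $p_i^x$, $B_i^x$ and $\est^x$ for the same objects in $G\setminus x$,
defined from the sets $A_i\setminus\{x\}$ with the same numbering.

\subsection{The bunches of one vertex under nearby failures}

\begin{lemma}\label{lem:patch}
For every vertex $u$ and integer $R\ge1$ there is a table of expected size
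$O(Rkq)$ with the following property. Given $i$, $w$ and a vertex $x$ with
$1\le\delta(u,x)\le R$, we can in $O(1)$ time find $p_i^x(u)$, decide whether
$w\in B_i^x(u)$, and if so find $\delta(u,w,x)$.
\end{lemma}

\begin{proof}
Call $x$ \emph{near} if $1\le\delta(u,x)\le R$. A shortest path from $u$ has at
most $R$ near vertices. The paths $\Pa(u,w)$ are fixed before the coins are
tossed. Besides the pivots and bunches of $u$ in $G$, store for each $i<k$:
\begin{enumerate}
\item[(a)] the value $\delta(u,w,x)$, for every $w\in B_i(u)$ and every near $x$
on $\Pa(u,w)$;
\item[(b)] the bunch $B_i^x(u)$ with its distances, and $p_{i+1}^x(u)$ if it
exists, for every near $x$ on $\Pa(u,p_{i+1}(u))$.
\end{enumerate}
Part (b) is empty if $p_{i+1}(u)$ does not exist.

\emph{Lookup.} We always have $p_0^x(u)=u$, so it suffices to recover $B_i^x(u)$
and $p_{i+1}^x(u)$ for each $i$. If $x$ has an entry in (b), we read them off.
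Otherwise $p_{i+1}(u)$, if it exists, keeps its distance from $u$, and no vertex
gets closer to $u$. Hence $p_{i+1}^x(u)=p_{i+1}(u)$ and
$B_i^x(u)\subseteq B_i(u)$. If $p_{i+1}(u)$ does not exist, then neither does
$p_{i+1}^x(u)$, and the inclusion holds because $B_i(u)=A_i$. For $w\in B_i(u)$,
the value $\delta(u,w,x)$ is either stored in (a) or equal to $\delta(u,w)$. Such
a $w$ lies in $B_i^x(u)$ exactly when this value is finite and does not place $w$
after $p_{i+1}(u)$ in the new order.

\emph{Size.} Part (a) has at most $R\,|B_i(u)|$ entries. For part (b), let
$i<k-1$. Condition on $A_i$, and reveal the coins along the list of $u$ up to the
first success. This determines $B_i(u)$ and the at most $R$ vertices $x$ in (b).
The coins of $A_i\setminus B_i(u)$ remain independent and unrevealed. For each of
these $x$, the bunch $B_i^x(u)$ ends no later than the first success among the
unrevealed coins, taken in the new order. So the conditional expectation of
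$|B_i^x(u)\setminus B_i(u)|$ is at most $q$. Thus (b) has expected size
$O(R\,(\Ex|B_i(u)|+q))=O(Rq)$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{Moving the endpoints to landmarks}

Put $K=\lceil4\sigma^2/\epsilon\rceil$, and choose the landmarks independently of
the sets $A_i$. Our oracle consists of the static oracle, the structure of
Lemma~\ref{lem:land}, and the table of Lemma~\ref{lem:patch} with $R=(K+1)\rho$
for every scale $\rho$ and every vertex of $M_\rho$. Its expected size is of
order
\begin{equation}\label{eq:allsize}
\sum_\rho\frac{n}{\rho}\cdot K\rho\cdot kq
\ =\ O\bigl(k^3n^{1+1/k}\epsilon^{-1}\log n\bigr).
\end{equation}

\noindent{\bf Query answering.} Given $u$, $v$ and the failed vertex $x$:
\begin{enumerate}
\item If $\est(u,x)+\est(v,x)>\sigma\,\est(u,v)$, return $\est(u,v)$.
\item Otherwise let $u'$ be the landmark of $u$ for $\est(u,x)/K$, and $v'$ the
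landmark of $v$ for $\est(v,x)/K$. Return $s+\est^x(u',v')$, where
$s=\delta(u,u')+\delta(v,v')$.
\end{enumerate}
Both arguments in step 2 are at most $\sigma(n-1)/K$, so Lemma~\ref{lem:land}
applies, and $s$ is a sum of two level differences.

\begin{lemma}\label{lem:query}
The query takes $O(k)$ time and has stretch $\sigma(1+\epsilon)$.
\end{lemma}

\begin{proof}
If step 1 returns, Lemma~\ref{lem:tz} gives
$\delta(u,x)+\delta(x,v)>\delta(u,v)$. Then $x$ is on no shortest path from $u$
to $v$, so $\delta(u,v,x)=\delta(u,v)$ and the answer has stretch $\sigma$.

Suppose we reach step 2, and let $\rho$ be the scale that comes with $u'$. Then
\[
\delta(u,u')\le 2\,\est(u,x)/K\le 2\sigma\,\delta(u,x)/K<\delta(u,x),
\]
so the tree path from $u$ to $u'$ avoids $x$. Moreover,
\[
\delta(u',x)\le\delta(u',u)+\est(u,x)<\rho+K\rho,
\]
so the table of $u'$ covers $x$. The same holds for $v'$. By
Lemma~\ref{lem:patch}, we can therefore compute $\est^x(u',v')$ in $O(k)$ time.

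Let $d=\delta(u,v,x)$. Since both tree paths avoid $x$, we have
$d\le s+\delta(u',v',x)$ and $\delta(u',v',x)\le d+s$. Lemma~\ref{lem:tz},
applied in $G\setminus x$, now gives
\[
d\ \le\ s+\est^x(u',v')\ \le\ \sigma d+(\sigma+1)s .
\]
In particular the answer is $\infty$ when $d$ is. Finally, the test in step 1
failed, so
\[
s\le\frac{2\bigl(\est(u,x)+\est(v,x)\bigr)}{K}
\le\frac{2\sigma\,\est(u,v)}{K}
\le\frac{2\sigma^2\,\delta(u,v)}{K}\le\frac{\epsilon d}{2}.
\]
Hence $(\sigma+1)s\le\sigma\epsilon d$.
\end{proof}

If $k>\lceil\log_2n\rceil$, we run the construction with $\lceil\log_2n\rceil$ in
place of $k$. This only improves the stretch and the query time, and it makes
$q\le2$. With \eqref{eq:allsize} and Lemma~\ref{lem:query}, this proves the
all-pairs theorem.

\begin{theorem}\label{thm:all}
For every undirected unweighted graph, integer $k>1$ and $0<\epsilon\le1$, there
is a data structure that, given $u$, $v$ and a failed vertex $x$, estimates
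$\delta(u,v,x)$ with stretch $(2k-1)(1+\epsilon)$ in $O(k)$ time. Its size is
\[
O\!\left(\min\{k,\log n\}^3\;n^{1+1/k}\,\frac{\log n}{\epsilon}\right),
\qquad\text{and hence}\qquad
O\!\left(k\,n^{1+1/k}\,\frac{\log^3n}{\epsilon}\right).
\]
\end{theorem}

\noindent{\large\bf Future work.}
{\bf (i)} The tables of Lemma~\ref{lem:patch} hold distances only. Is there an
equally short all-pairs construction that also reports paths?
{\bf (ii)} We use unit edge lengths to count landmarks and near vertices. Can
both counts be replaced by an argument that works for weighted graphs?

\end{document}
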